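\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{LEM}[Theorem]{Lemma}
\newtheorem{COR}[Theorem]{Corollary}
\newtheorem*{Restate}{Theorem 1.1}

\newcommand{\D}{\Delta}
\newcommand{\pbar}{\overline{\varphi}}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{\bf Extending precolored induced matchings in multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with maximum degree $\D(G)$ and maximum multiplicity $\mu(G)$.
Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and Sereni conjectured that every
precoloring of a distance-$2$ (that is, induced) matching from a palette of
$\D(G)+\mu(G)$ colors extends to a proper edge coloring of $G$ from the same palette.
This was known for distance $9$, and for distance $3$ when $\mu(G)\ge2$.
We prove the conjecture for every multigraph with $\mu(G)\ge2$.
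We also show that $\chi'(G)+1$ colors always suffice at distance $2$, which settles
the conjecture for simple graphs of Class~1. For all simple graphs we show that
distance $3$ suffices if no precolored edge lies in a triangle.
\end{abstract}

\section{Introduction}

Our graphs are finite and loopless, and parallel edges are allowed; undefined terms
can be found in~\cite{SSTF}. We write $\D(G)$ for the maximum degree and $\mu(G)$ for
the maximum multiplicity of a graph $G$, and we put $[k]=\{1,\dots,k\}$.
A {\it $k$-edge-coloring} is a proper edge coloring with colors from $[k]$, and the
{\it chromatic index} $\chi'(G)$ is the smallest $k$ for which $G$ has one.
The {\it distance} between two edges is the least number of edges in a path from an
endvertex of one to an endvertex of the other. In a {\it distance-$t$ matching}, any
two edges are at distance at least $t$. Thus two edges of a distance-$2$ matching $M$
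are never joined by an edge, although an edge of $M$ may have parallel edges in $G$.
The set of vertices covered by $M$ is $V(M)$.

Vizing~\cite{Vizing} and Gupta~\cite{Gupta} showed that $\chi'(G)\le\D(G)+\mu(G)$.
Albertson and Moore~\cite{AM} conjectured that, for simple graphs, this bound still
holds when the colors on a distance-$3$ matching are prescribed.
Edwards et al.~\cite{Edwards} went further: {\it in every graph $G$, each precoloring
of a distance-$2$ matching from $[\D(G)+\mu(G)]$ should extend to a
$(\D(G)+\mu(G))$-edge-coloring of $G$.} They verified this for bipartite multigraphs,
subcubic multigraphs and planar graphs of large maximum degree, and they showed that it
fails for distance-$1$ matchings. Gir\~ao and Kang~\cite{GK} proved the statement for
distance $9$, and for distance $5$ in graphs without $5$-cycles.
Cao, Chen, Jing, Qi and Shan~\cite{CCJQS} reached distance $3$ when $\mu(G)\ge2$.
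Our main result is the conjecture itself for all such graphs.

\begin{Theorem}\label{thm:main}
Let $G$ be a multigraph with $\mu(G)\ge2$, and let $M$ be a distance-$2$ matching of
$G$. Then every precoloring of $M$ from $[\D(G)+\mu(G)]$ extends to a
$(\D(G)+\mu(G))$-edge-coloring of $G$.
\end{Theorem}

One ingredient of the proof applies to every graph.

\begin{Theorem}\label{thm:spare}
Let $M$ be a distance-$2$ matching of a graph $G$. Suppose that $\chi'(G)\le k-1$, or
that $G$ is simple and $\chi'(G-M)\le k-1$. Then every precoloring of $M$ from $[k]$
extends to a $k$-edge-coloring of $G$.
\end{Theorem}

A theorem of Albertson~\cite{Albertson}, applied to the line graph, gives the bound
$\chi'(G)+1$ at distance $3$. At distance $2$, even the bound $\D(G)+\mu(G)+1$ was
obtained in~\cite{Edwards} only as a consequence of the List Coloring Conjecture.
Examples in~\cite{Edwards} show that $\chi'(G)$ colors are not enough.

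Theorems~\ref{thm:main} and~\ref{thm:spare} leave exactly one case of the conjecture of
Edwards et al.: $G$ is simple and $\chi'(G-M)=\D(G)+1$. We do not settle that case.
We do prove the following, which includes the conjecture of Albertson and Moore for
triangle-free graphs.

\begin{Theorem}\label{thm:simple}
Let $G$ be a simple graph, and let $M$ be a distance-$3$ matching of $G$ with no edge
in a triangle. Then every precoloring of $M$ from $[\D(G)+1]$ extends to a
$(\D(G)+1)$-edge-coloring of $G$.
\end{Theorem}

The {\it density} $\Gamma(G)$ is the maximum of $2|E(G[S])|/(|S|-1)$ over all
$S\subseteq V(G)$ of odd size at least $3$, or $0$ if there is no such set.
We use the Goldberg--Seymour Conjecture, which was proved by Chen, Jing and Zang.

\begin{Theorem}[\cite{CJZ}]\label{thm:GS}
Every graph $G$ satisfies $\chi'(G)\le\max\{\D(G)+1,\lceil\Gamma(G)\rceil\}$.
\end{Theorem}

The idea of using Theorem~\ref{thm:GS} to confine the difficulty to dense subgraphs is
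taken from~\cite{CCJQS}. That paper recolors these subgraphs by means of multi-fans.
We instead remove their edges and show that they can be put back however the rest of
the graph has been colored. Reserving one color and exchanging along alternating paths
that start at the precolored edges is the strategy of~\cite{GK}, where the paths of
different colors are kept apart. We let these paths meet and treat one color at a time,
in a way reminiscent of Smetaniuk's proof of the Evans Conjecture~\cite{Smetaniuk}.
The proof of Theorem~\ref{thm:simple} uses two known devices: keeping two missing colors
at each neighbor of a deleted vertex~\cite{EFK}, and continuing Kempe chains through
auxiliary pairings, as in work on balanced edge colorings~\cite{BKLS}.

Section~2 treats the dense subgraphs, and Section~3 proves Theorem~\ref{thm:spare}.
Theorems~\ref{thm:main} and~\ref{thm:simple} are proved in Sections~4 and~5.

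\section{Overfull subgraphs}

In this section we fix integers $\D$ and $\mu\ge2$, put $k=\D+\mu$, and let $G$ be a
graph with $\D(G)\le\D$ and $\mu(G)\le\mu$. For a $k$-edge-coloring $\varphi$, the set
of colors {\it present} at a vertex $v$ is $\varphi(v)$, and the set of colors
{\it missing} at $v$ is $\pbar(v)=[k]\setminus\varphi(v)$. We write $e_F(v,C)$ for the
number of edges of a graph $F$ between $v$ and $C\setminus\{v\}$, and $e_F(C,R)$ for the
number of edges between disjoint sets $C$ and $R$.

A set $S\subseteq V(G)$ is {\it $(k-1)$-overfull} if $|S|$ is odd, $|S|\ge3$ and
$2|E(G[S])|>(k-1)(|S|-1)$. For such a set, let
\[
n=|S|,\qquad \delta=\mu(n-1)-\D,\qquad \sigma=\sum_{v\in S}\bigl(\D-d_{G[S]}(v)\bigr).
\]

\begin{LEM}\label{lem:count}
If $S$ is $(k-1)$-overfull, then the following hold.

$(a)$ $\delta\ge0$ and $\delta+\sigma\le n-3$.

$(b)$ $\D\ge n+1+\sigma$, and $d_{G[S]}(v)\ge\D/2+2$ for every $v\in S$.
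\end{LEM}

\begin{proof}
Both $2|E(G[S])|=n\D-\sigma$ and $(k-1)(n-1)$ are even, so
$n\D-\sigma\ge(k-1)(n-1)+2$. That is, $\D-\sigma\ge(\mu-1)(n-1)+2$.
This gives $\delta+\sigma\le n-3$ and, as $\mu\ge2$, also $\D\ge n+1+\sigma$.
Every term of $\sigma$ is at least $-\delta$, so $\delta<0$ would give
$\delta+\sigma\ge n-1$. Hence $\delta\ge0$ and $\sigma\le n-3$. It follows that
$\D\ge2\sigma+4$, and so $d_{G[S]}(v)\ge\D-\sigma\ge\D/2+2$.
\end{proof}

The next lemma is the main step. Its proof uses the Tutte--Berge formula in this form:
if a maximum matching of a graph $F$ leaves $\ell$ vertices uncovered, then $F-T$ has at
least $|T|+\ell$ components for some $T\subseteq V(F)$.

\begin{LEM}\label{lem:fill}
Let $M$ be a distance-$2$ matching of $G$, let $S$ be $(k-1)$-overfull, and let
$J=G[S]-M$. Let $\varphi$ be a $k$-edge-coloring of a spanning subgraph of $G-E(J)$ that
contains $M$. Then $J$ has a $k$-edge-coloring in which no color of $\varphi(v)$ is
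present at $v$, for every $v\in S$.
\end{LEM}

\begin{proof}
Let $X$ be the set of endvertices of the edges of $M\cap E(G[S])$, and let $p=|X|$.
For each $v\in S$, choose a set $B(v)$ with $\varphi(v)\subseteq B(v)\subseteq[k]$ and
$|B(v)|=\D-d_J(v)$. These sets have total size $\sigma+p$. After renaming colors, we may
assume that their union is $[t]$. For $c\in[t]$, let $Z_c=\{v\in S:c\in B(v)\}$ and
$z_c=|Z_c|$. Put
\[
\theta=\delta+t,\qquad \lambda=\sum_{c\in[t]}(z_c-1)=\sigma+p-t .
\]
We will choose the color classes $1,\dots,t$ one by one and color the remaining edges by
Theorem~\ref{thm:GS}.

For a spanning subgraph $F$ of $J$, a vertex $v\in S$ and a set $C\subseteq S$, let
\[
\df_F(v,C)=\mu|C\setminus\{v\}|-e_F(v,C),\qquad
\df_F(v)=\df_F(v,S)=\mu(n-1)-d_F(v).
\]
Each non-neighbor of $v$ in $S\setminus\{v\}$ contributes $\mu\ge2$ to $\df_F(v)$.
A vertex of $X$ has at most one neighbor in $X$, and is joined to it by at most $\mu-1$
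edges of $J$. Therefore
\begin{equation}\label{eq:X}
\df_F(x,C)\ge2|X\cap C|-3\qquad\text{for every }x\in X\cap C .
\end{equation}
We have
\begin{equation}\label{eq:basic}
\theta+\lambda\le n-3+p,\qquad \lambda\ge p/2,\qquad \theta\ge2p-3 .
\end{equation}
The first inequality is Lemma~\ref{lem:count}$(a)$. The second holds because a color $c$
used on $j\ge1$ edges of $M\cap E(G[S])$ has $z_c-1\ge2j-1\ge j$. The third follows from
\eqref{eq:X}, since $\df_J(v)=\delta+|B(v)|\le\theta$ for all $v\in S$.
Combining them gives
\begin{equation}\label{eq:derived}
\theta\le n-3+p/2,\qquad 3\theta\le4n-9,\qquad \theta/2+\lambda\le n-3/2 .
\end{equation}

\medskip\noindent{\bf Claim 1.} {\it There are edge-disjoint matchings $P_1,\dots,P_t$,
with $P_c$ in $J-Z_c$, such that the sets $W_c=S\setminus(Z_c\cup V(P_c))$ are pairwise
disjoint and satisfy}
\begin{equation}\label{eq:loss}
|W_c|\le z_c-1,\qquad\text{\it and}\qquad
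|W_c|\le z_c+1+\theta-n\ \text{ \it whenever }|W_c|\ge2 .
\end{equation}

Suppose that $P_1,\dots,P_{c-1}$ have been chosen. Let $F=J-(P_1\cup\dots\cup P_{c-1})$,
$W=W_1\cup\dots\cup W_{c-1}$, $Z=Z_c$, $z=z_c$, $d=\D-c+1$ and
$b(v)=|B(v)\setminus[c-1]|$. Then
\begin{equation}\label{eq:deg}
d_F(v)=d-b(v)+|W\cap\{v\}|\qquad\text{for every }v\in S .
\end{equation}
If $v\notin Z$, then $b(v)\le t-c$, and so $\df_F(v)\le\theta-1$. Hence every vertex of
$F-Z$ has at least
\[
m:=n-z-1-(\theta-1)/2
\]
neighbors in $F-Z$. By \eqref{eq:loss} and \eqref{eq:derived},
$|W|\le\lambda-(z-1)\le m$.

Among the maximum matchings of $F-Z$, let $P_c$ cover as many vertices of $W$ as
possible. Suppose that $w\in W\setminus Z$ is uncovered. Each neighbor $a$ of $w$ in
$F-Z$ is covered by an edge $aa'\in P_c$. Moreover $a'\in W$, since otherwise we could
replace $aa'$ by $aw$. The vertices $a'$ are distinct and differ from $w$, so $w$ has at
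most $|W|-1<m$ neighbors in $F-Z$, a contradiction. Thus $W_c\cap W=\emptyset$.

Let $\ell=|W_c|$. If $\ell\ge2$, take distinct $w,w'\in W_c$. All their neighbors in
$F-Z$ are covered by $P_c$. For each $aa'\in P_c$, at most two of the pairs
$wa,wa',w'a,w'a'$ are adjacent, as there is no augmenting path. So
$2m\le2|P_c|=n-z-\ell$, which says that $\ell\le z+1+\theta-n$.

It remains to show that $\ell\le z-1$. Suppose not. Since $n$ is odd and
$\ell\equiv n-z\pmod2$, we have $\ell\ge z+1\ge2$. The previous paragraph gives
$\theta\ge n$, and then $p\ge6$ by \eqref{eq:derived}. By the Tutte--Berge formula,
there is a set $U$ with $Z\subseteq U\subseteq S$ such that $F-U$ has at least $u+1$
components, where $u=|U|\ge1$.

\smallskip\noindent{\bf Case 1:} $u=1$.

Partition $S\setminus U$ into nonempty sets $C_1,C_2$ with no edge of $F$ between them.
By \eqref{eq:X}, some $v_j\in C_j$ has $\df_F(v_j,C_j)\ge2|X\cap C_j|-3$; this is
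trivial if $X\cap C_j=\emptyset$. Thus $\theta-1\ge2|C_{3-j}|+2|X\cap C_j|-3$ for
$j=1,2$. Adding these and using $|X\setminus U|\ge p-1$, we get $\theta\ge n+p-4$.
By \eqref{eq:derived} this forces $p\le2$, a contradiction.

\smallskip\noindent{\bf Case 2:} $2\le u\le(n-2)/3$.

A vertex $v$ in a smallest component of $F-U$ has at least $u(n-u)/(u+1)$ non-neighbors
in the other components. This number is at least $2(n-2)/3$, because
\[
3u(n-u)-2(n-2)(u+1)=(u-2)(n-2-3u)\ge0 .
\]
Hence $\theta>\df_F(v)\ge(4n-8)/3$, contrary to \eqref{eq:derived}.

\smallskip\noindent{\bf Case 3:} $u\ge(n-1)/3$.

A component $C$ of $F-U$ has order $s\le n-2u\le(n+2)/3$. Since
$d\ge\mu(n-1)-\theta+1$, we obtain from \eqref{eq:derived} that
$d-\mu s\ge\mu(2n-5)/3-\theta+1>0$. By \eqref{eq:deg},
\[
e_F(V(C),U)\ge s\bigl(d-\mu(s-1)\bigr)-\sum_{v\in V(C)}b(v)\ge d-\sum_{v\in V(C)}b(v).
\]
On the other hand, at most $ud+|W|$ edges of $F$ meet $U$. Summing over $u+1$ components
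gives
\[
\D-c+1=d\le\sum_{v\in S}b(v)+|W|\le\sum_{j\ge c}z_j+\sum_{j<c}(z_j-1)=\sigma+p-c+1 .
\]
So $\D\le\sigma+n$, contrary to Lemma~\ref{lem:count}$(b)$. This proves Claim~1.

\medskip
From now on, let $F=J-(P_1\cup\dots\cup P_t)$, $W=W_1\cup\dots\cup W_t$ and
$q=k-t=\mu n-\theta$. As in \eqref{eq:deg}, every $v\in S$ satisfies
\begin{equation}\label{eq:final}
d_F(v)=q-\mu+|W\cap\{v\}|\le q-1\qquad\text{and}\qquad\df_F(v)\le\theta .
\end{equation}

\noindent{\bf Claim 2.} {\it $|W|\le\lambda$ and $|W|\le\theta$.}

\smallskip
The first bound is immediate from \eqref{eq:loss}. If $|W_c|\le1$ for all $c$, then
$|W|\le t\le\theta$. Otherwise $\theta\ge t\ge1$, and for a color $c$ with $|W_c|\ge2$,
\eqref{eq:loss} and \eqref{eq:basic} give
\[
|W|\le\lambda-(z_c-1)+(z_c+1+\theta-n)\le p-1\le(\theta+1)/2\le\theta .
\]

\noindent{\bf Claim 3.} {\it $\Gamma(F)\le q$.}

\smallskip
Let $C\subseteq S$ have odd size $s\ge3$, and put $R=S\setminus C$ and $r=|R|$.
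We must show that $g:=q(s-1)-2|E(F[C])|$ is nonnegative. If $\mu r\ge\theta$, then
$q\ge\mu s$, and this follows from $2|E(F[C])|\le\mu s(s-1)$. So assume that
$\theta>\mu r$. Summing \eqref{eq:final} over $C$ gives
\begin{equation}\label{eq:g}
g=\theta-\mu r-|W\cap C|+e_F(C,R).
\end{equation}
Also by \eqref{eq:final}, all $v\in C$ and $w\in R$ satisfy
\begin{equation}\label{eq:cut}
e_F(v,R)\ge\mu r-\theta+\df_F(v,C),\qquad e_F(w,C)\ge\mu s-\theta+\df_F(w,R).
\end{equation}
The second of these yields $g\ge\theta-|W|+r\bigl(\mu(s-1)-\theta\bigr)$. By Claim~2, we
are done unless $\theta>\mu(s-1)$. In that case $2\theta\ge\mu(n-1)+2\ge2n$, so
\eqref{eq:basic} and \eqref{eq:derived} give $|W|\le\lambda\le p-3$ and
$p\ge2\theta-2n+6\ge6$.

If $|X\cap C|\ge p/2$, take $x\in X\cap C$. By \eqref{eq:g}, \eqref{eq:cut} and
\eqref{eq:X}, we have $g\ge\df_F(x,C)-|W|\ge p-3-|W|\ge0$.

Otherwise $|X\cap R|>p/2$. Here $\mu s-\theta\ge\mu n-2\theta+1\ge7-p$, and each
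$x\in X\cap R$ has $\df_F(x,R)\ge p-2$ by \eqref{eq:X}. So $e_F(x,C)\ge5$ for each such
$x$, by \eqref{eq:cut}. Hence $e_F(C,R)>p>|W|$, and $g>0$ by \eqref{eq:g}.
This proves Claim~3.

\medskip
By \eqref{eq:final}, Claim~3 and Theorem~\ref{thm:GS}, $F$ has a proper edge coloring
with the $q$ colors $t+1,\dots,k$. None of these lies in any $B(v)$. Giving color $c$ to
the edges of $P_c$, for each $c\in[t]$, completes the required coloring of $J$.
\end{proof}

\section{Kempe changes with a spare color and a consequence}

For an edge coloring and two colors $\alpha$ and $\beta$, an {\it $(\alpha,\beta)$-chain}
is a component of the subgraph formed by the edges of these two colors. It is a path or
an even cycle. A {\it Kempe change} exchanges $\alpha$ and $\beta$ on one chain. This
keeps the coloring proper, and it alters the set of present colors only at the two ends
of a path.

\begin{proof}[Proof of Theorem~\ref{thm:spare}]
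Let $X=V(M)$, and for $c\in[k]$ let $X_c$ be the set of endvertices of the edges
precolored $c$. Let $H=G-E(G[X])$, so that $X$ is independent in $H$. Take a
$(k-1)$-edge-coloring $\psi$ of $G$, or of $G-M$ if $G$ is simple. Regard its restriction
to $H$ as a $k$-edge-coloring $\varphi_0$, in which $k$ is missing at every vertex.
We construct $k$-edge-colorings $\varphi_1,\dots,\varphi_{k-1}$ of $H$ such that
$\varphi_c$ has the following properties.

\smallskip
$(a)$ Every edge colored $k$ has an endvertex in $X_1\cup\dots\cup X_c$.

$(b)$ For each $j\in[c]$, the color $j$ is missing at every vertex of $X_j$.

$(c)$ Every $x\in X$ satisfies $|\varphi_c(x)\cap\pbar_0(x)|\le1$.

\smallskip
These hold for $c=0$. Suppose that $\varphi_{c-1}$ is given, and consider a vertex
$x\in X_c$ at which $c$ is present. By $(a)$, the color $k$ is missing at $x$, so the
$(c,k)$-chain containing $x$ is a path starting at $x$. Follow this path from $x$.
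An edge colored $c$ that starts in $X$ ends outside $X$, because $X$ is independent.
An edge colored $k$ that starts outside $X$ ends in $X_1\cup\dots\cup X_{c-1}$, by $(a)$.
Hence the path alternates between $X$ and $V(G)\setminus X$, and all its vertices in
$X\setminus\{x\}$ belong to $X_1\cup\dots\cup X_{c-1}$. In particular, different vertices
of $X_c$ give disjoint paths. Let $\varphi_c$ be obtained by a Kempe change on each of
these paths.

Property $(a)$ follows from the description of the paths. Property $(b)$ holds for $j=c$
by construction, and for $j<c$ because the edges colored $j$ are unchanged. For $(c)$,
only the ends of the paths matter. An initial vertex $x\in X_c$ lay on no path at an
earlier step, and it now exchanges $c$ for $k$. A terminal vertex $x'\in X$ exchanges
$k\in\pbar_0(x')$ for $c$, so the number in $(c)$ does not increase at $x'$.

Now let an edge of $M$ with endvertices $x,x'$ be precolored $i$. Under $\varphi_{k-1}$,
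the color $i$ is missing at $x$ and $x'$, by $(b)$ if $i<k$ and by $(a)$ if $i=k$.
So this edge can keep its color. The only edges still uncolored are those parallel to
edges of $M$. Suppose that $x$ and $x'$ are joined by $r\ge2$ edges, and let $A$ be the
set of the $r$ colors that $\psi$ gives them. We need $r-1$ colors other than $i$ that
are missing at both $x$ and $x'$ under $\varphi_{k-1}$. The $r+1$ colors of $A\cup\{k\}$
are missing at both vertices under $\varphi_0$. If $i\notin A\cup\{k\}$, then by $(c)$
at least $r-1$ of them remain so. If $i\in A\cup\{k\}$, then no path starts at $x$ or
$x'$. Neither vertex ever receives the color $k$, so neither lies on any of the paths,
and the colors of $A\setminus\{i\}$ are available. In both cases the parallel edges can
be colored.
\end{proof}

Together with the bound of Vizing and Gupta, Theorem~\ref{thm:spare} shows that the
conjecture of Edwards et al.\ is never off by more than one color.

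\begin{COR}
In every graph $G$, each precoloring of a distance-$2$ matching from
$[\D(G)+\mu(G)+1]$ extends to a proper edge coloring of $G$ from the same palette.
\end{COR}

\section{Proof of Theorem~\ref{thm:main}}

For convenience, here is the statement again.

\begin{Restate}
Let $G$ be a multigraph with $\mu(G)\ge2$, and let $M$ be a distance-$2$ matching of
$G$. Then every precoloring of $M$ from $[\D(G)+\mu(G)]$ extends to a
$(\D(G)+\mu(G))$-edge-coloring of $G$.
\end{Restate}

\begin{proof}
Let $\D=\D(G)$, $\mu=\mu(G)$ and $k=\D+\mu$. Choose a maximal family $S_1,\dots,S_h$,
possibly empty, of pairwise disjoint $(k-1)$-overfull sets of $G$. Let $J_i=G[S_i]-M$,
and let $G'$ be obtained from $G$ by deleting the edges of $J_1,\dots,J_h$. Then $M$ is
a distance-$2$ matching of $G'$.

Suppose that $G'$ has a $(k-1)$-overfull set $T$. Then $T$ is also $(k-1)$-overfull in
$G$, so by maximality it shares a vertex $v$ with some $S_i$.
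Lemma~\ref{lem:count}$(b)$, applied to $G'$ and $T$, gives $d_{G'}(v)\ge\D/2+2$.
Applied to $G$ and $S_i$, it gives
\[
d_{G'}(v)\le\D-d_{G[S_i]}(v)+1\le\D/2-1,
\]
a contradiction. Hence $\Gamma(G')\le k-1$. Since $\mu\ge2$, we also have
$\D(G')+1\le k-1$, and so $\chi'(G')\le k-1$ by Theorem~\ref{thm:GS}.

By Theorem~\ref{thm:spare}, the precoloring of $M$ extends to a $k$-edge-coloring
$\varphi$ of $G'$. By Lemma~\ref{lem:fill}, each $J_i$ has a $k$-edge-coloring that
avoids $\varphi(v)$ at every $v\in S_i$. The sets $S_i$ are disjoint, so these colorings
together with $\varphi$ form the desired coloring of $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:simple}}

\begin{proof}
Let $k=\D(G)+1$ and $X=V(M)$. For $x\in X$, let $f(x)$ be the color of the edge of $M$
at $x$. By hypothesis, $E(G[X])=M$ and every vertex outside $X$ has at most one neighbor
in $X$. Let $Y$ be the set of vertices outside $X$ that have such a neighbor. Form $G^+$
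from $G-X$ by attaching two pendant edges, with new leaves, to each $y\in Y$. Then $G^+$
has a $k$-edge-coloring: color $G-X$ by Vizing's Theorem, and note that at least two
colors are missing at each $y\in Y$.

A $k$-edge-coloring of $G^+$ determines, for each $x\in X$, a multigraph $T_x$ with
vertex set $[k]$. For each neighbor $y\in Y$ of $x$, it has an edge $e_y$ joining the
colors of the two new pendant edges at $y$. We call these pendant edges the {\it halves}
of $e_y$. Since $T_x$ has at most $k-2$ edges, at least two of its components are trees.
The {\it excess} of a component $Q$ of $T_x$ is
\[
\max\bigl\{0,\ |E(Q)|-|V(Q)\setminus\{f(x)\}|\bigr\}.
\]
Choose the coloring of $G^+$ so that the total number of components of all the $T_x$ is
minimum and, subject to this, their total excess is minimum.

Suppose first that the total excess is $0$. Then each component of $T_x$ is a tree, or
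has exactly one cycle and does not contain $f(x)$. Orient each tree away from a root,
taking $f(x)$ as the root of its own tree. In every other component, orient the cycle
cyclically and the remaining edges away from it. The edges of $T_x$ then have distinct
heads, all different from $f(x)$. Give the edge $xy$ the color that is the head of
$e_y$. This color is missing at $y$ in $G-X$, and $x$ is the only neighbor of $y$ in
$X$. So we obtain a $k$-edge-coloring of $G$ that agrees with the precoloring.

We may therefore assume that a component $Q$ of some $T_x$ has positive excess. Then $Q$
contains a cycle. Let $Q'$ be a tree component of $T_x$ that does not contain $f(x)$,
and let $\gamma\in V(Q')$.

\medskip\noindent{\bf Claim.} {\it Let $\alpha\in V(Q)$, and let $K$ be a component of
$Q-\alpha$ joined to $\alpha$ by at least two edges. Then there are exactly two such
edges. Moreover, $G^+$ can be recolored so that the only change in $T_x$ is that these
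two edges are moved from $\alpha$ to $\gamma$, while for each $x'\ne x$ the components
of $T_{x'}$ keep their vertex sets and their numbers of edges.}

\smallskip
Take the subgraph of $G^+$ formed by the edges colored $\alpha$ or $\gamma$. For each
$x'$ such that $T_{x'}$ contains a path from $\alpha$ to $\gamma$, fix one such path.
Identify the leaf of the half colored $\alpha$ of its first edge with the leaf of the
half colored $\gamma$ of its last edge. The resulting graph $L$ is still properly
colored with $\alpha$ and $\gamma$. Exchanging these colors on a component of $L$ gives
another $k$-edge-coloring of $G^+$.

Such an exchange does not change the multigraph obtained from any $T_{x'}$ by
identifying $\alpha$ with $\gamma$. It also keeps each fixed path a path between
$\alpha$ and $\gamma$. Hence no $T_{x'}$ gains a component. If $T_{x'}$ has a fixed
path, then its components keep their vertex sets and their numbers of edges.

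Let $h_1,\dots,h_j$, where $j\ge2$, be the halves colored $\alpha$ of the edges between
$K$ and $\alpha$. As $T_x$ has no fixed path, their leaves have degree $1$ in $L$.
So the component $P$ of $L$ containing $h_1$ is a path. Exchange the colors on $P$.
If some $h_i$ is not on $P$, then $K$ now connects $\alpha$ with $\gamma$ in $T_x$.
This decreases the total number of components, contrary to our choice. Thus all of
$h_1,\dots,h_j$ lie on $P$. It follows that $j=2$ and that the leaves of $h_1$ and $h_2$
are the two ends of $P$. Every other half on $P$ has an identified leaf, and so belongs
to a multigraph $T_{x'}$ with a fixed path. This proves the Claim.

\medskip
The Claim has the following consequence. Let $D$ be a cycle of $Q$, let
$\alpha\in V(D)$, and let $K$ be the component of $Q-\alpha$ containing $D-\alpha$.
Then only the two edges of $D$ at $\alpha$ join $K$ to $\alpha$. Therefore
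\[
\text{a path in $Q$ that ends at $\alpha$ and otherwise avoids $D$ is disjoint from $K$.}
\tag{$*$}
\]

Let $\rho=f(x)$ if $f(x)\in V(Q)$, and let $\rho$ be any vertex of $Q$ otherwise.
Applying $(*)$ to a shortest path from $\rho$ to a cycle, we find a pair $(\alpha,K)$ as
in the Claim with $\rho\notin V(K)$. Choose such a pair with $|V(K)|$ minimum.
Suppose that $K$ contains a cycle $D$. Let a shortest path from $\alpha$ to $D$ end at
$\alpha'$, and let $K'$ be the component of $Q-\alpha'$ containing $D-\alpha'$.
By $(*)$, $\alpha\notin V(K')$, so $V(K')\subseteq V(K)\setminus\{\alpha'\}$.
The pair $(\alpha',K')$ then contradicts the choice of $(\alpha,K)$. Hence $K$ is a tree.

Now recolor $G^+$ as in the Claim. The component $Q$ is replaced by $Q-V(K)$. It loses
$|V(K)|$ vertices, none of which is $f(x)$, and $|V(K)|+1$ edges, so its excess drops by
one. The component $Q'$ absorbs $K$ and the two moved edges. It then has exactly one
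cycle and still does not contain $f(x)$, so its excess remains $0$. The total number of
components and all other excesses are unchanged. This contradicts the choice of the
coloring and completes the proof.
\end{proof}

\end{document}
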